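# The Aztec diamond bijection by taking complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page bijective proof that the Aztec diamond of order $n$ has $2^{n(n+1)/2}$ domino tilings. The squares of the diamond are viewed as the edges of an $n\times n$ grid, and the induction step takes a set complement in each cell of the grid. From this we deduce a short proof of the main theorem of Bosio and van Leeuwen, that their combing and uncombing algorithms are inverse bijections. A final section, not needed for these proofs, shows that uncombing is exactly the map obtained by repeatedly taking complements.

## 1. Results and earlier work

The Aztec diamond $A_n$ consists of the unit squares with centres $(x,y)\in(\mathbb Z+\frac12)^2$ such that $|x|+|y|\le n$.

**Theorem A** (Elkies, Kuperberg, Larsen and Propp [7]). *There is an explicit bijection between the domino tilings of $A_n$ and the strings of $n(n+1)/2$ bits.*

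Write lattice points as $(a,j)$, where $a$ is the height and $j$ numbers the vertical lines. A *family* is a tuple $(P_0,\dots,P_n)$, where $P_i$ is a path from $(i,0)$ to $(0,i)$ with horizontal steps $(0,1)$, diagonal steps $(-1,1)$ and vertical steps $(-1,0)$. A family is *disjoint* if no two of its paths share a point. It is *cliff-shaped* if the vertical steps of each path come last. The algorithms in the next theorem are recalled in Section 3.

**Theorem B** (Bosio and van Leeuwen [2, Theorem 3]). *Combing is a bijection from cliff-shaped families to disjoint families, and uncombing is its inverse. In particular, there are $2^{n(n+1)/2}$ disjoint families.*

Our $n$ is $n-1$ in the notation of [2].

### Earlier proofs

The paper [7] gives four proofs of the count. One of them, domino shuffling, yields a bijection. Later proofs use:

- alternating sign patterns on cellular graphs (Ciucu [4, 5]);
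- local graph transformations (Propp [14]);
- graphical condensation (Kuo [11]);
- path determinants (Eu and Fu [8], Brualdi and Kirkland [3], and [2, §3]);
- growth diagrams (Betea et al. [1]).

See also [10, 12].

The simplest self-contained proof I know of is Fendler and Grieser's version of shuffling [9]. It encodes tilings by fields of arrows and then reverses the arrows. It needs three arguments:

1. an inspection of the ways dominoes can surround a node, to establish a six-vertex condition;
2. a reconstruction lemma, which recovers the tilings from a field by drawing walls and classifying the components they enclose;
3. a count of the changes of direction along each line of arrows.

For Theorem B, the only earlier proof I know of is the original one [2, §5].

### What is new

**The proof of Theorem A** (Section 2) eliminates arguments 1 and 2, which are the bulk of [9], and reduces argument 3 to counting $n+1$ edges. We assign whole dominoes to cells and treat $A_n$ and $A_{n-1}$ as two subsets of one edge set. There is then no local condition to verify and nothing to reconstruct. No determinants, height functions, alternating sign matrices or graph transformations are used.

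The simplification is in the proof. The map itself is reverse domino shuffling, the cells are those of [4, 14], and our "plans" carry the same information as the arrow fields of [9].

**The proof of Theorem B** (Section 3) analyses only forward runs of the algorithm. Unlike [2], it does not determine the domain and range of each step, and it does not track disjointness during uncombing. The bijectivity of the correspondence between paths and tilings comes for free.

**Theorem C** (Section 4) says that the bijections of Theorems A and B are the same. To my knowledge this is new: combing and shuffling are described in [2, §6] as completely different.

No result from the literature is used in the proofs.

## 2. Proof of Theorem A

**Turn the picture by $45^\circ$.** In the coordinates $(u,v)=(x+y,\,x-y)$, the centres of the squares of $A_n$ are the integer points of $[-n,n]^2$ with $u+v$ odd. Centres of adjacent squares differ by $(\pm1,\pm1)$. Cut $[-n,n]^2$ into an $n\times n$ grid of *cells* of side $2$. Our points are the midpoints of the edges of this grid, so we may identify:

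- $A_n$ with the set of all edges of the grid;
- $A_{n-1}$ with the set of inner edges, those not on the boundary;
- a domino with an **L**, that is, two adjacent sides of a cell.

Each L belongs to exactly one cell.

**Plans.** A *share* of a cell is either none of its sides, or an L, or all four sides. The complement of a share among the four sides is again a share. A *plan* for a set $X$ of edges is a choice of one share in every cell, such that each edge of $X$ is chosen once and no other edge is chosen. A cell is *full* or *empty* if its share has four sides or none.

A full share splits into two L's in exactly two ways. So, grouping dominoes by their cells,

> a tiling of $X$ is a plan for $X$ together with one bit for each full cell.

**Take complements.** Replace every share by its complement. An inner edge lies in two cells, so it is chosen once before this operation if and only if it is chosen once after it. A boundary edge lies in one cell, so it is chosen before if and only if it is not chosen after. Hence

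> complementation is a bijection from plans for $A_n$ to plans for $A_{n-1}$, and it exchanges full and empty cells.

**Count.** Call a column of $n$ cells a *strip*. In a plan for $A_n$, the $n$ cells of a strip divide its $n+1$ horizontal edges among themselves. An empty cell takes none, an L takes one, and a full cell takes two. Hence

> in a plan for $A_n$, every strip has one more full cell than empty cells.

**The bijection.** Given a tiling of $A_n$ with $n\ge1$, complement its plan. In each strip, read the bits of the formerly full cells from bottom to top. Output the first bit, and give the others, in order, to the newly full cells. By the three displayed statements, this defines a bijection

$$\Phi:\{\text{tilings of }A_n\}\longrightarrow\{\text{tilings of }A_{n-1}\}\times\{0,1\}^n .$$

The empty diamond $A_0$ has one tiling, so iterating $\Phi$ proves Theorem A. ∎

For example, write $l,r,t,b$ for the left, right, top and bottom sides of a cell. Here is a plan for $A_2$ and the complementary plan for $A_1$:

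$$\begin{array}{|c|c|}\hline lrtb & tr\\ \hline lb & lrtb\\ \hline\end{array}
\quad\longleftrightarrow\quad
\begin{array}{|c|c|}\hline \varnothing & lb\\ \hline tr & \varnothing\\ \hline\end{array}$$

## 3. Proof of Theorem B

We show that there are injections

$$\{\text{cliff-shaped families}\}\xrightarrow{\ \text{comb}\ }\{\text{disjoint families}\}\xrightarrow{\ \tau\ }\{\text{tilings of }A_n\}.\tag{1}$$

Theorem A will then force both to be bijections.

### The map $\tau$

This is the usual correspondence, attributed to Randall in [2]; see also [8].

Label the vertices of the grid $(a,j)$, with $0\le a,j\le n$. Let $V(p)$ be the edge going down from the vertex $p$, and let $H(p)$ be the edge going left from it. Then $V(p)$ and $H(q)$ form an L exactly when $q=p$ or $q-p$ is an allowed step.

Given a disjoint family, take the domino $\{V(p),H(q)\}$ for each step $p\to q$, and the domino $\{V(p),H(p)\}$ for each unvisited vertex $p$. The vertices with no edge $V(p)$ are precisely the ends of the paths. Those with no edge $H(p)$ are precisely the starts. So these dominoes exist and cover every edge once. The resulting tiling displays all the steps, so $\tau$ is injective.

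### The algorithms

Let strip $j$ lie between the vertical lines $j$ and $j+1$. Encode a family by two arrays:

- for $0\le j<i\le n$, the entry $B[i,j]$ is $0$ if $P_i$ crosses strip $j$ horizontally, and $1$ if it crosses diagonally;
- for $0\le j\le i\le n$, the entry $D[i,j]$ is the number of vertical steps of $P_i$ on line $j$.

For the current array $B$, put

$$h_i(j)=i-\sum_{t<j}B[i,t].$$

In a cliff-shaped family, $B$ is arbitrary, $D[i,i]=h_i(i)$, and all other entries of $D$ vanish. There are therefore $2^{n(n+1)/2}$ cliff-shaped families.

The two basic operations of [2] are as follows. (In [2], the values $h_i(k)$ are kept in an auxiliary array.)

```
untangle(i,k):
    c := 0;  d := 0
    for j = 0, ..., k-1:
        c := c + B[i+1,j] - B[i,j]
        if c > d:  d := c;  B[i,j] := 1;  B[i+1,j] := 0
    D[i,k] := D[i,k] - d;  D[i+1,k] := d

cliffify(i,k):
    d := D[i+1,k];  g := h_{i+1}(k) - h_i(k) - 1
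    D[i,k] := D[i,k] + d;  D[i+1,k] := 0
    for j = k-1, ..., 0:
        g := g + B[i+1,j] - B[i,j]
        if g < d:  d := g;  B[i,j] := 0;  B[i+1,j] := 1
```

*Sweep $k$* calls untangle$(i,k)$ for $i=k,\dots,n-1$. *Combing* performs sweeps $n,n-1,\dots,0$. *Uncombing* makes the corresponding calls to cliffify in the reverse order.

Consider one call untangle$(i,k)$. Let $c(j)$ and $d(j)$ be the values of its variables after $j$ iterations, for $0\le j\le k$. In terms of the heights before the call,

$$c(j)=h_i(j)+1-h_{i+1}(j),\qquad d(j)=\max_{t\le j}c(t).\tag{2}$$

The test at index $j$ succeeds exactly when $c(j)=d(j)$ and $(B[i,j],B[i+1,j])=(0,1)$. In that case the two bits are swapped and $d$ increases by one. Thus the call lowers $h_i(j)$ by $d(j)$ and raises $h_{i+1}(j)$ by $d(j)$.

**Lemma 1.** *Uncombing undoes combing.*

*Proof.* Before the call untangle$(i,k)$ we have $D[i+1,k]=0$, so cliffify$(i,k)$ restores $D$. After the call, the gap $h_{i+1}(j)-h_i(j)-1$ equals $2d(j)-c(j)$. This is the value of $g$ that cliffify tests at index $j$.

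Suppose that cliffify reaches this test with $d=d(j+1)$, as it does for $j=k-1$.

- If untangle swapped at $j$, then $g=d(j)<d(j+1)$, and the swap is undone.
- Otherwise $g\ge d(j)=d(j+1)$, and nothing changes.

In both cases cliffify continues with $d=d(j)$. So it restores $B$ as well. ∎

Let $h_i^k(j)$ denote the value of $h_i(j)$ just after sweep $k$.

**Lemma 2.** *For $0\le j\le k\le i<n$,*

$$h_i^k(j)<h_{i+1}^{k+1}(j)\le h_{i+1}^k(j).\tag{3}$$

*Combing produces a disjoint family. Its path $P_i$ enters line $k$ at height $h_i^k(k)$ and, if $i>k$, leaves that line at height $h_i^{k+1}(k)$.*

*Proof.* We prove (3) by downward induction on $k$. For $k=n$ there is nothing to prove.

Let $x_i$ and $y_i$ be the function $h_i$ on $\{0,\dots,k\}$ before and after sweep $k$. Let $d_i$ be the function $d$ of the call untangle$(i,k)$, and put $d_{k-1}=d_n=0$. By (2) and the remarks following it,

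$$y_i=x_i+d_{i-1}-d_i\qquad(k\le i\le n),$$

$$d_i(j)=\max_{t\le j}\bigl(x_i(t)+d_{i-1}(t)+1-x_{i+1}(t)\bigr)\qquad(k\le i<n).$$

Taking $t=j$ gives $y_i<x_{i+1}$. For $k<i<n$, the induction hypothesis gives $x_i<x_{i+1}$. Since $d_{i-1}$ is nondecreasing, it follows that $d_i\le d_{i-1}$. This inequality also holds for $i=n$. Hence $x_i\le y_i$ for all $i>k$, which proves (3).

The entries $B[i,k]$ do not change after sweep $k+1$, and the entries $D[i,k]$ change only in sweep $k$. Their final values are therefore $D[k,k]=y_k(k)\ge0$ and, for $i>k$,

$$D[i,k]=h_i^k(k)-h_i^{k+1}(k)\ge 0,\qquad B[i,k]=h_i^{k+1}(k)-h_i^{k+1}(k+1).$$

Since $h_i^0(0)=i$, the final arrays describe a family with the stated heights. On line $k$ its paths occupy the intervals $[0,y_k(k)]$ and $[x_i(k),y_i(k)]$ for $i>k$. These intervals are disjoint by (3). ∎

The transformation $c\mapsto 2d-c$ in Lemma 1 is Pitman's [13]. The inequality $d_i\le d_{i-1}$ in Lemma 2 also occurs in [2].

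**Proof of Theorem B.** By Lemmas 1 and 2, the first map in (1) is well defined and injective. So is the second. The two outer sets both have $2^{n(n+1)/2}$ elements, by Theorem A. Hence both maps are bijections, and by Lemma 1 the inverse of combing is uncombing. ∎

**Remarks.** The disjoint families in [2] are also required to have each $P_i$ weakly above the line $a+j=i$. This is automatic, by Lemma 2, surjectivity, and the inequality $h_i(j)\ge i-j$.

The refined count of [2] follows too. Combing visibly preserves the number $\eta_j$ of horizontal steps in strip $j$ and the number $\nu_i$ of vertical steps on line $i$. In a cliff-shaped family, each zero entry $B[i,j]$ contributes one to $\eta_j$ and one to $\nu_i$. Therefore

$$\sum_{\text{disjoint families}}\ \prod_j s_j^{\eta_j}\prod_i t_i^{\nu_i}=\prod_{0\le j<i\le n}(1+s_jt_i).$$

## 4. The two bijections are the same

The proofs of Theorems A and B are complete. This section identifies the two bijections. It also gives the surjectivity of combing without comparing cardinalities.

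Give a full cell the bit $1$ if it is split as $\{l,b\},\{t,r\}$, and the bit $0$ otherwise. Let $T(B)$ be the tiling obtained by combing the cliff-shaped family with array $B$ and applying $\tau$. Let $B^-$ be the array obtained by deleting the last entry of each row of $B$, so that

$$B^-[i,j]=B[i+1,j]\qquad(0\le j<i\le n-1).$$

**Theorem C.** *For $n\ge1$,*

$$\Phi(T(B))=\bigl(T(B^-);\ B[1,0],\,B[2,1],\dots,B[n,n-1]\bigr).$$

*Thus iterating $\Phi$ recovers $B$ from $T(B)$, one diagonal at a time.*

*Proof.* Let $P$ be the combed family of $B$. Let $Q$ be the combed family of $B^-$, with its heights and path numbers increased by one. Sweep $k-1$ for $B^-$ acts on the bits as sweep $k$ for $B$ does, with the last iteration of each call omitted. The bits changed by those last iterations are not read in later sweeps. So after sweep $k-1$, the raised heights for $B^-$ are $h_i^k(j)$, for $j\le k-1$.

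Fix a strip $j$ and put $k=j+1$. Write

$$y_i=h_i^k(j),\quad w_i=h_i^k(k)\quad(i\ge k),\qquad\quad x_i=h_i^{k+1}(j),\quad z_i=h_i^{k+1}(k)\quad(i>k).$$

By (3), each of these sequences is strictly increasing. Let $Y$ be the set of the $y_i$ and $Z$ the set of the $z_i$. Lemma 2 gives the following description:

- $P_i$ crosses the strip from height $y_i$ to $w_i$. If $i>k$, it then leaves line $k$ at height $z_i$.
- $Q_i$ enters line $j$ at height $y_i$. If $i>k$, it then crosses to line $k$ from height $x_i$ to $z_i$.

*The plans are complementary.* Let $C_a$ be the cell of strip $j$ between heights $a-1$ and $a$. Its left and right sides are $V(a,j)$ and $V(a,k)$. So in $T(B)$, its share contains the left side exactly when $a\in Y$, and the right side exactly when $a\notin Z$.

The vertex $(a,j)$ of the grid of $Q$ is the centre of $C_a$. Its edges $V$ and $H$, where they exist, have the same midpoints as the bottom and left sides of $C_a$. So in $T(B^-)$, the share of $C_a$ contains the right side exactly when $a\in Z$, and the left side exactly when $a\notin Y$. This also holds on the boundary, since $Y=\{1,\dots,n\}$ for $j=0$ and $Z=\varnothing$ for $k=n$.

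The plan of $T(B^-)$ and the complement of the plan of $T(B)$ therefore agree on vertical sides. Every share has as many horizontal sides as vertical ones. So, working up the strip from the bottom, the vertical sides determine a plan for $A_{n-1}$, and the two plans are equal.

*The bits agree.* Let $\beta_i$ and $\beta_i'$, for $i\ge k$, be the entries in position $[i,j]$ before and after sweep $k$. Then $\beta_k$ is the original entry $B[k,j]$.

The full cells of $T(B)$ in the strip are the $C_{y_i}$ with $y_i\notin Z$, and their bits are $y_i-w_i=\beta_i'$. The full cells of $T(B^-)$ are the $C_{z_i}$ with $z_i\notin Y$, and their bits are $x_i-z_i=\beta_i$. So we must prove the equality of sequences

$$(\beta_i':\ y_i\notin Z)=(\beta_i:\ i=k\text{ or }z_i\notin Y).\tag{4}$$

By (3) we have $y_i<x_{i+1}\le y_{i+1}$, and hence $y_i\le z_{i+1}\le y_{i+1}$. Call $i$ and $i+1$ *linked* if $y_i=z_{i+1}$. This is equivalent to $y_i+1=x_{i+1}$ together with $\beta_{i+1}=1$.

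The equation $y_i+1=x_{i+1}$ says that $c(j)=d(j)$ in untangle$(i,k)$. Exchanging two equal bits has no effect. So the last iteration of this call exchanges the entries $[i,j]$ and $[i+1,j]$ if the indices are linked, and otherwise leaves them alone. Consequently $\beta_q'=\beta_p$ for every maximal run $p,\dots,q$ of linked indices, including runs with $p=q$.

The only possible coincidences between $Y$ and $Z$ are $y_i=z_{i+1}$ and $y_i=z_i$. An index with $y_i=z_i$ forms a run by itself, because $y$ and $z$ are strictly increasing. Discard these runs. The indices on the left of (4) are the last indices of the remaining runs, and those on the right are their first indices. This proves (4). ∎

Bosio and van Leeuwen remark in [2, §6] that they see no way to adapt combing so as to enlarge a disjoint family using fresh bits. By Theorem C, one can do so by appending a bit to each row of $B$. The combed family then changes by one application of $\Phi^{-1}$.
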